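\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{appprop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Su}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
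\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hX}{\widehat{\mathcal{X}}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bg}{\bar{\mathfrak{g}}}
\newcommand{\bt}{\bar{\mathfrak{t}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sO}{\mathsf{O}}

\title{The Characteristics in which the Hitchin Connection Exists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the characteristics in which the theta functions of a split reductive group satisfy a heat equation. The condition is that the level, shifted by half the Killing form, be non-degenerate on the Lie algebra. When it holds there is a flat projective heat operator, also in characteristics $2$ and $3$ and at torsion primes. When it fails, and the genus is not too small, there is no heat operator with any symbol. For $\SL(r)$ at level $k$ in genus at least $3$, the Hitchin connection thus exists in characteristic $p$ if and only if $p\nmid r(k+r)$, and it is then unique and flat.
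\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Hitchin \cite{Hi} showed that non-abelian theta functions on a family of compact Riemann surfaces obey a heat equation, and so carry a flat projective connection. His model was the algebraic treatment of the classical heat equation by Welters \cite{We}. Baier, Bolognesi, Martens and Pauly \cite[Theorems 4.8.1 and 4.8.2]{BBMP} brought the construction to characteristic $p$, for $\SL(r)$ at level $k$ in genus $g\geq2$. They assume that $p\nmid 2r(k+r)$, that $(g,r)\neq(2,2)$, and that the sheaf of theta functions is locally free. For flatness they also exclude $p=3$. Like them, we reserve the name \emph{Hitchin connection} for a connection given by a heat operator.

Our purpose is to find the exact condition on the characteristic, for every split reductive group $G$. A theta line bundle on the moduli of $G$-bundles has a level $\kappa$, which is an invariant form on the Lie algebra $\fg$ of $G$ over $\ZZ$. Put
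\[
b=\kappa+\tfrac12\,\mathrm{Killing},\qquad \Delta=\det b\in\ZZ .
\]
We construct a flat projective heat operator wherever $\Delta$ is invertible, in every genus $g\geq2$ (Theorem \ref{existence}). Conversely, if $p\mid\Delta$, a versal family of curves in characteristic $p$ has no projective heat operator, whatever symbol one allows (Theorem \ref{converse}). If $p\nmid\Delta$, the operator is determined by its symbol (Theorem \ref{unique}). The last two results require $g\geq3$, and $g\geq 4$ when the adjoint bundles are topologically non-trivial.

For $\SL(r)$, then, the hypotheses $p\neq2$, $p\neq3$, $(g,r)\neq(2,2)$ and local freeness are not needed for a flat Hitchin connection to exist, while $p\nmid r$ and $p\nmid k+r$ are both necessary. The condition $p\nmid r$ disappears if the determinant is allowed to vary: for $\GL(r)$, with the line bundle of \cite{MO}, only the divisors of $k+r$ are excluded.

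\subsection{}
Much is known in characteristic zero. The connection for $G$-bundles is due to Faltings \cite{Fa93}, and the case $g=r=2$ to van Geemen and de Jong \cite{GJ}, whose notion of heat operator we use. Belkale \cite{Be} treated $\GL(r)$, and parabolic versions are given in \cite{BMW,Ou}. Laszlo \cite{La} identified Hitchin's connection with the one obtained from the Sugawara construction in \cite{TUY}. Our heat operator over $\QQ$ is this known Sugawara operator, in the geometric form found in \cite{La,BF}.

The idea of using the Sugawara construction in positive characteristic is not new either: it appears in Faltings' work on loop groups \cite{Fa03}. The formula visibly makes sense once one inverts $\Delta$, the number $2$, and an integer $n$ such that the $n$-th power of the line bundle is a determinant of cohomology ($n=60$ for $E_8$). The content of Theorem \ref{existence} is that $\Delta$ suffices. There is a local counterpart for tori: the integral form of a lattice vertex algebra contains the conformal vector exactly when the lattice is self-dual, see \cite{Mc}.

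As for the converse, the case of $\SL(r)$ at an odd prime dividing $k+r$ can be read off from the formula for $\mu_L$ in \cite{BBMP}. That formula does not decide the primes dividing $r$, and it is not available in characteristic $2$.

\subsection{}
All three proofs rest on bundles induced from a maximal torus. For existence, we note that the polar part of the Sugawara operator has order one and commutes with loop groups. It can therefore be computed on an abelian variety of torus bundles, where it is trivial. For the converse, we restrict an arbitrary heat operator to this abelian variety by a form of the Harish-Chandra homomorphism, which produces the shift from $\kappa$ to $b$. The automorphisms of torus bundles create an error term. We remove it with Hecke modifications, in the spirit of Narasimhan and Ramanan \cite{NR}, and a computation with Picard bundles of the kind made by Mukai \cite{Mu}.

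\subsection{}
Section \ref{setup} fixes the setting. Section \ref{construction} contains the construction and ends with the statements of the main results. The converse is proved in Section \ref{proofconverse} and uniqueness in Section \ref{proofunique}. Appendix \ref{lattices} shows, for $\SL(r)$, $g\geq3$ and $k\geq2$, that at the excluded primes the connection from characteristic zero preserves no lattice at all.

\subsection{}\label{table}
We end by listing the excluded characteristics for $G$ simple and simply connected, at level $k$. Here $b$ is $k+h^\vee$ times the basic form, with $h^\vee$ the dual Coxeter number. The primes dividing the discriminant of the basic form are those dividing the order of the centre or the ratio of the squared root lengths. So one has to exclude exactly the divisors of the following numbers.
\[
\begin{array}{c|c|c|c|c|c|c}
A_{r-1}&B_n,\ C_n,\ D_n&G_2&F_4&E_6&E_7&E_8\\ \hline
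r(k+r)&2(k+h^\vee)&3(k+4)&2(k+9)&3(k+12)&2(k+18)&k+30
\end{array}
\]
We do not prove the converse or uniqueness in genus $2$. Local freeness of the sheaf of theta functions is neither used nor proved.

\section{Heat operators and moduli of principal bundles}\label{setup}

\subsection{Heat operators}\label{heat}
Let $S$ be smooth over a ring $\Bbbk$, let $\pi:\cM\to S$ be a smooth Deligne--Mumford stack, and let $L$ be a line bundle on $\cM$. Differential operators are meant in Grothendieck's sense, so divided powers are allowed. The symbol of an operator $D$ of order at most two is the symmetric bilinear form
\[
\sigma_2(D)(df,dh)=[[D,f],h].
\]
In every characteristic, it vanishes exactly when $D$ has order at most one. We call $D$ \emph{vertical} if it is $\cO_S$-linear.

\begin{definition}
A \emph{heat operator over} a vector field $\theta$ on $S$ is an operator $D$ on $L$ of order at most two such that $[D,f]=\theta(f)$ for all $f\in\cO_S$. A \emph{projective heat operator} is an $\cO_S$-linear assignment $\theta\mapsto D(\theta)$ of such operators, defined locally on $S$ and modulo $\cO_S$. It is \emph{flat} if it preserves brackets.
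\end{definition}

The symbol of a heat operator is a form on $\Omega^1_{\cM/S}$. A (flat) projective heat operator acts on $\pi_*L$ as a (flat) projective connection, whether or not this sheaf is locally free.

Heat operators can be pulled back along any $S'\to S$. If $z_j$ are \'etale coordinates on $S$ and $D_j$ lies over $\partial/\partial z_j$, the operator over a vector field $\theta'$ on $S'$ is
\[
f\otimes s\longmapsto \theta'(f)\otimes s+\sum_j f\,\theta'(z_j)\otimes D_js .
\]
This preserves flatness.

\subsection{The moduli stack and the shifted level}\label{moduli}
Let $G$ be a split connected reductive group over $\ZZ$, with split maximal torus $T$ and centre $Z$. Put $\bar G=G/Z$ and $\bar T=T/Z$, and write $\fg,\ft,\bg,\bt$ for the Lie algebras. We fix positive roots, and root subgroups $u_\alpha$ whose tangent vectors satisfy $[e_\alpha,e_{-\alpha}]=\alpha^\vee$. The roots span $\bt^*$ in every characteristic.

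Let $B$ be an algebraic stack smooth over $\ZZ$, and let $C\to B$ be a family of smooth connected projective curves of genus $g\geq2$. The main example is the universal curve. Let $\Bun\to B$ be the stack of $G$-bundles of a fixed topological type. It is smooth, with irreducible geometric fibres. We represent the type by a cocharacter $d$ of $T$ with $|\alpha(d)|\leq1$ for all roots $\alpha$. Some of our results assume that
\begin{equation}\label{genus}
g\geq4,\qquad\text{or}\qquad g=3\ \text{ and }\ \alpha(d)=0\text{ for all }\alpha. \tag{$*$}
\end{equation}
For simply connected $G$ this just means $g\geq3$.

Rigidify $\Bun$ along $Z$, and let $\pi:\cM\to B$ be the largest open substack of the result that is Deligne--Mumford over $B$. For $\SL(r)$ this is the moduli space of simple bundles. If $(g,r)\neq(2,2)$, it differs from the space of stable bundles used in \cite{BBMP} in codimension at least two, so both have the same theta functions and heat operators.

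Let $L$ be a line bundle on $\Bun$ on which $Z$ acts trivially, so that it descends to $\cM$. We assume that, locally on $B$,
\begin{equation}\label{taut}
L^{n}\cong\bigotimes_i\det R\Gamma(C,P_{V_i}\otimes F_i)^{-n_i}.
\end{equation}
Here $n>0$ and $n_i$ are integers, $P$ is the universal bundle, the $V_i$ are representations of $G$, and the $F_i$ are vector bundles on $C$. For simple simply connected $G$ this covers all line bundles, as the relative Picard group is then $\ZZ$ over any base \cite{Fa03}. The \emph{level} and the \emph{shifted level} of $L$ are
\[
\kappa(X,Y)=\frac1n\sum_in_i\rk(F_i)\tr_{V_i}(XY),\qquad b(X,Y)=\kappa(X,Y)+\tfrac12\tr(\ad X\ad Y).
\]
Both are integral on $\fg$. Indeed, $\kappa|_\ft$ is the class of $L$ on the abelian scheme of \S\ref{torus}, and $\kappa(e_\alpha,e_{-\alpha})$ is the degree of $L$ on a line in the affine Grassmannian of the $\SL(2)$ attached to $\alpha$ (see \cite{BH}). Writing $b_\alpha=b(e_\alpha,e_{-\alpha})$, we have
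\begin{equation}\label{bform}
b|_\ft=\kappa|_\ft+\sum_{\alpha>0}\alpha\otimes\alpha,\qquad b(\alpha^\vee,\cdot)|_\ft=b_\alpha\alpha,\qquad \Delta:=\det b=\pm\det(b|_\ft)\prod_{\alpha>0}b_\alpha^2 .
\end{equation}

A vertical covector on $\cM$ determines a section of $\ad^*P\otimes K_C$. Where $\Delta$ is invertible, we can therefore define the \emph{Hitchin symbol}
\[
\rho(\theta)(\phi,\psi)=\big\langle\ks(\theta),\,b^{-1}(\phi,\psi)\big\rangle,
\]
where $\ks(\theta)\in H^1(C,\cT_C)$ is the Kodaira--Spencer class. Its sign is fixed by \eqref{symbol} below.

\subsection{Bundles induced from the maximal torus}\label{torus}
Suppose that $C$ has a section $x$. Let $\cX$ be the stack of bundles in $\Bun$ framed at $x$. The rigidification of $\Bun$ is then $[\cX/\bar G]$. Let $J$ be the space of framed $T$-bundles of degree $d$. It is a torsor under a power of the Jacobian, and it maps to the $\bar T$-fixed locus of $\cX$. A character $\chi$ of $T$ gives a line bundle $P_\chi$ on $J\times C$. On each fibre,
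\begin{gather*}
H^0(\cT_J)=\ft\otimes H^1(\cO_C),\qquad H^0(\Omega^1_J)=\ft^*\otimes H^0(K_C),\\
H^1(\cO_J)=\ft^*\otimes H^1(\cO_C).
\end{gather*}
The bundle $\det R\Gamma(P_\chi\otimes F)^{-1}$ is algebraically equivalent to $\rk F$ times the pull-back of the principal polarisation by $\chi$. So the homomorphism to the dual abelian scheme defined by $L|_J$ is $\kappa\otimes1$. Its differential, which is cup product with the Atiyah class, is
\begin{equation}\label{cupL}
\cup[L]=\kappa\otimes1:H^0(\cT_J)\longrightarrow H^1(\cO_J).
\end{equation}

Let $J^\circ\subset J$ be the open set where $H^0(C,P_\alpha)=0$ for all roots $\alpha$. Its complement has codimension at least $g-1$, and at least $3$ under \eqref{genus}. Along $J^\circ$, the vertical tangent bundle of $\cX$ is
\[
\cT_J\oplus\bigoplus_\alpha N_\alpha,\qquad N_\alpha=H^1(C,P_\alpha(-x)).
\]
Change of frame gives a nowhere vanishing section $e_\alpha$ of $N_\alpha$, with quotient $H^1(C,P_\alpha)$.

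\begin{lemma}\label{charts}
Let $S\to B$ be given, with $S$ smooth over an algebraically closed field. Every closed point of $J^\circ_S$ has a $\bar G$-equivariant \'etale neighbourhood in $\cX_S$ of the form $U=\bar G\times^{\bar T}W$, with $W$ affine, such that $\bg\otimes\cO\to\cT_{U/S}$ is a subbundle outside a subset of codimension at least $2g-2$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{AHR}, a fixed point of a torus acting on a quasi-separated Deligne--Mumford stack locally of finite type has an equivariant affine \'etale neighbourhood. In such a neighbourhood, cut out by eigenfunctions a smooth $\bar T$-stable subscheme $W$ whose tangent space is complementary to $\bg/\bt$. After inverting an invariant function, $\bar G\times^{\bar T}W\to\cX_S$ is \'etale, and $W$ has an equivariant \'etale map to its tangent space.

If $0\neq h\in\bt$ vanishes at a point of $W$, choose a root with $\alpha(h)\neq0$. The coordinates of weights $\pm\alpha$ vanish at that point, and there are $h^1(P_\alpha)+h^1(P_{-\alpha})=2g-2$ of them.
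\end{proof}

In particular $\cM$ is dense in every fibre. The sheaf of \emph{theta functions}, that is, of sections of $L$ over $\Bun$, is thus a subsheaf of $\pi_*L$ after any base change.

\section{The Hitchin connection over the integers}\label{construction}

Until \S\ref{results} we assume that $B=\Spec R$ and that $\Delta$ is invertible in $R$.

\subsection{Loop groups}
In this section $x$ denotes a non-empty disjoint union of sections of $C$, each with a formal coordinate $t$. Let $\sO\subset\sK$ be the products of the rings $R[[t]]\subset R((t))$ over these sections, and let $\sA=\cO(C\setminus x)$. We use the same letters for the corresponding rings over an $R$-algebra. Residues are summed over the sections.

Let $\hX\to\Bun$ be the $G(\sO)$-torsor of trivialisations on the formal neighbourhood of $x$. \'Etale locally it is the spectrum of an increasing union of smooth $R$-algebras. Its points can also be described as bundles on $C\setminus x$ trivialised over $\sK$. So $G(\sK)$ acts by regluing, and the vertical tangent and cotangent spaces are
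\begin{equation}\label{tangent}
(\fg\otimes\sK)\big/\Gamma(C\setminus x,\ad P)\qquad\text{and}\qquad\Gamma(C\setminus x,\ad^*P\otimes K_C).
\end{equation}

Using the coordinates $t$, we regard $G(\sO)$ and the groups $u_\alpha(t^{-j}\sO)$ as group schemes over $\ZZ$. They preserve the topological type. The first acts on $L$ tautologically. The others are infinite-dimensional affine spaces, and a polynomial ring over a regular ring has the same units and line bundles as that ring. Hence their actions lift uniquely to $L$. By uniqueness, the lifts are compatible with conjugation by $T(\sO)$. We call an operator on $L$ over $\hX$ \emph{invariant} if it commutes with all these group schemes.

\subsection{Invariant operators of order one}
The following statement will control the denominators, the choices and the curvature of the Sugawara operator.

\begin{proposition}\label{rigid}
Let $R'$ be any $R$-algebra, and let $E$ be an invariant $R'$-linear operator of order at most one on $L$ over $\hX_{R'}$. Then $E=Y+c$, where $c\in R'$ and $Y\in\ft\otimes\sO_{R'}$ is killed by all roots. In particular $E$ acts as the scalar $c$ on $G(\sO)$-invariant sections.
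\end{proposition}

\begin{proof}
Let $v$ be the symbol of $E$. Let $\widehat J\to\hX$ be the space of $T$-bundles of degree $d$ trivialised over $\sO$. At a point of $\widehat J$, with values in any $R'$-algebra, the tangent space \eqref{tangent} is
\[
\ft\otimes(\sK/\sA)\ \oplus\ \bigoplus_\alpha\sK/\sA_\alpha,\qquad\sA_\alpha=\Gamma(C\setminus x,P_\alpha).
\]
The group scheme $T$ fixes the point, so $v$ is represented there by some $h\in\ft\otimes\sK$. For $s\in\sA_\alpha$, the element $u_\alpha(s)$ also fixes the point, and it sends $h$ to $h-\alpha(h)se_\alpha$. Hence $\alpha(h)\sA_\alpha\subset\sA_\alpha$. As $\sA_\alpha$ is an invertible $\sA$-module generating $\sK$, we obtain
\begin{equation}\label{central}
\alpha(h)\in\sA\quad\text{for all roots }\alpha .
\end{equation}

Since $v$ is tangent to $\widehat J$, the operator $E$ restricts to $\widehat J$. Now $\widehat J\to J$ is a torsor under the group $T^+$ of elements of $T(\sO)$ that equal $1$ at the first section. So $E$ descends to a first order operator on $L|_J$, with some symbol $\bar v\in\ft\otimes H^1(\cO_C)$. The existence of this operator means that $\bar v\cup[L]=0$, that is, $\kappa(\bar v)=0$ by \eqref{cupL}. By \eqref{central} all roots kill $\bar v$. Thus $b(\bar v)=0$ by \eqref{bform}, and $\bar v=0$.

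The descended operator is therefore a constant $c\in R'$. On $\widehat J$, the operator $E-c$ is the action of a $T^+$-invariant function with values in the Lie algebra of $T^+$. This is a function on $J$, hence a constant $Y$. By \eqref{central}, $\alpha(Y)$ is a global function on the curve. It vanishes at the first section, so $\alpha(Y)=0$.

It follows that $Y$ is invariant. So $E-Y-c$ is an invariant section of the Atiyah algebra of $L$ which vanishes at all points of $\widehat J$. It remains to see that, \'etale locally, our groups move any point of $\hX$ into $\widehat J$.

By \cite[Theorem 1]{DS}, a $G$-bundle on a family of curves has a Borel reduction \'etale locally on the base. Acting by $G(\sO)$, we make the trivialisation compatible with this reduction. On the affine curve $C\setminus x$ the bundle reduces further to $T$. A product of elements of the groups $u_\alpha(\sK)$, $\alpha>0$, then takes our point to a trivialised $T$-bundle. Its degree differs from $d$ by a sum of coroots. This is corrected by elements $\alpha^\vee(t)$ at one section, which are again products of root elements.
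\end{proof}

\subsection{The Sugawara operator}\label{sugawara}
Let $\theta$ be a derivation of $R$. Lift it to a derivation $\tilde\theta$ of $\sA$, together with compatible derivations of the bundles $F_i$ on $C\setminus x$. After trivialising $F_i$ over $\sO$, these take the form
\[
\theta+\xi\partial_t\ \text{ on }\sK,\qquad\theta+\xi\partial_t+\zeta_i\ \text{ on }F_i\otimes\sK .
\]
Here $\theta$ acts on coefficients, $\zeta_i$ is a matrix over $\sK$, and $\xi\partial_t$ represents $\ks(\theta)$. Transport of bundles on $C\setminus x$ along $\tilde\theta$ gives a vector field on $\hX$ over $\theta$.

We recall the standard action on the determinant of cohomology \cite{ADKP,BS}. For a vector bundle $F$ of rank $N$ trivialised over $\sO$, this line is the determinant of the operator $\Gamma(C\setminus x,F)\to(\sK/\sO)^N$. Continuous infinitesimal automorphisms of $\sK^N$ lift to its inverse, tautologically so if they preserve $\sO^N$. The lifts respect brackets up to Tate's cocycle. On matrix functions $(f,h)$ this cocycle is $\Res\tr(h\,df)$, and on $(\xi\partial_t,f)$ it is $\pm\frac12\Res\xi'\tr(df)$.

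We apply this to \eqref{taut} and pass to the $n$-th root. We obtain first order operators $\hat\theta$ and $X(f)$ on $L$ over $\hX_\QQ$, for $X\in\fg$ and $f\in\sK$. Their denominators divide $n$, and
\begin{align*}
[X(f),Y(h)]&=[X,Y](fh)+\kappa(X,Y)\Res h\,df,\\
[\hat\theta,X(f)]&=X(\theta f+\xi f')+\Res\nu(X)\,df .
\end{align*}
Here $2n\nu$ is a $\sK$-linear combination of the characters $\tr_{V_i}$ of $\fg$.

The lifted action of a root group has derivative $e_\alpha(f)$. Indeed, by uniqueness its action on $L^n$ comes from the determinant central extension of the loop group. So the two operators differ by a constant, which is zero because both have weight $\alpha$.

Let $X_a$ and $X^a$ be bases of $\fg[1/\Delta]$ that are dual for $b$. For $\xi=\sum_j\xi_jt^{j+1}$ put
\[
\Su(\xi)=\frac12\sum_{j,l,a}\xi_j\,{:}X_a(t^l)X^a(t^{j-l}){:}\,,
\]
with the usual normal ordering and with one summand for each section in $x$. The sum is finite on each local section of $L$. The Sugawara relations \cite[\S12.8]{Ka}, applied to the centre and to each simple ideal of $\fg_\QQ$, read
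\[
[\Su(\xi),X(f)]=-X(\xi f'),\qquad[\Su(\xi_1),\Su(\xi_2)]\equiv-\Su(\xi_1\xi_2'-\xi_2\xi_1')\pmod{R_\QQ}.
\]
The element $Y_\nu=b^{-1}(\nu)$ of $\fg\otimes\sK_\QQ$ is central, so $[Y_\nu,X(f)]=-\Res\nu(X)\,df$. We define
\[
D(\tilde\theta)=\hat\theta+\Su(\xi)+Y_\nu .
\]

\begin{lemma}\label{sug}
The operator $D=D(\tilde\theta)$ is an invariant heat operator over $\theta$ on $\hX_\QQ$, and $2n^2D$ is defined on $\hX$. Its symbol is defined on $\hX$ and does not depend on the lift $\tilde\theta$. It is given by
\begin{equation}\label{symbol}
\sigma_2(D)(\phi,\psi)=\Res\big\langle\xi\partial_t,\,b^{-1}(\phi,\psi)\big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
The relations above give $[D,X(f)]=X(\theta f)$. So $D$ commutes with the Lie algebras of our group schemes. As these are connected and we are in characteristic zero, $D$ is invariant. The bound on the denominator is clear from the definition.

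The symbol of a product of two first order operators is the sum of the two tensor products of their symbols. This cancels the factor $\frac12$ and gives \eqref{symbol}. Changing $\tilde\theta$ adds to $\xi\partial_t$ a vector field on $C\setminus x$. By \eqref{tangent} and the residue theorem, this does not change \eqref{symbol}.
\end{proof}

\subsection{Existence, flatness and their converse}\label{results}
We return to the setting of \S\ref{moduli}.

\begin{theorem}\label{existence}
Let $g\geq2$, and let $S\to B$ be a morphism, with $S$ smooth over an arbitrary ring. If $\Delta$ is invertible on $S$, then $L$ carries a canonical flat projective heat operator on $\cM_S$ with symbol $\rho$, compatible with base change. It induces a flat projective connection on the sheaf of theta functions.
\end{theorem}

\begin{proof}
We work first on a smooth affine chart $\Spec R$ of $B[1/\Delta]$ on which the choices above can be made.

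\emph{Integrality.} Let $D=D(\tilde\theta)$ and $m=2n^2$. The operator $mD$ is invariant on $\hX$, because $\hX$ and our groups are flat over $\ZZ$. Its symbol and its commutators with $R$ are divisible by $m$. So its reduction modulo $m$ is vertical and has order at most one.

By Proposition \ref{rigid} with $R'=R/m$, this reduction is of the form $Y+c$. Choose lifts $\tilde Y\in\ft\otimes\sO$ and $\tilde c\in R$. Then
\[
D'=D-(\tilde Y+\tilde c)/m
\]
is defined on $\hX$, and it agrees with $D$ up to a scalar on $G(\sO)$-invariant sections.

For the universal point $\gamma$ of $G(\sO)$ we have $\gamma D'\gamma^{-1}-D'=(\tilde Y-\Ad_\gamma\tilde Y)/m$. As $Y$ is central, the right hand side is an integral element of the Lie algebra of $G(\sO)$. Hence $D'$ preserves $G(\sO)$-invariant sections, also after any base change. Applied over \'etale opens of $\cM$, this shows that $D'$ gives a heat operator on $\cM$ with symbol $\rho(\theta)$. Applied over $\Bun$, it shows that this operator and its pull-backs preserve theta functions.

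\emph{Independence of choices.} As $\cM$ is faithfully flat over $R$, an element of $R_\QQ$ that is regular on $\cM$ lies in $R$. So identities modulo scalars can be checked over $\QQ$.

By Proposition \ref{rigid} with $R'=R_\QQ$, two invariant heat operators over $\theta$ with the same symbol agree on $\cM_\QQ$ up to a scalar. For fixed $(x,t)$, our operator therefore depends only on $\theta$. For the same reason it is $R$-linear in $\theta$ and compatible with morphisms of charts.

Now add a further section to $x$, with any coordinate, and choose $\tilde\theta$ on $C\setminus x$ tangent to the new section. There $\xi\in tR[[t]]$, and $\zeta_i$ and $\nu$ are regular. So $\hat\theta$ is compatible with forgetting the new trivialisation, and the new summands of $\Su(\xi)$ and $Y_\nu$ kill $G(\sO)$-invariant sections. The operator on $\cM$ is thus unchanged. \'Etale locally, any two choices of $(x,t)$ can be compared in this way with a third one disjoint from both.

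\emph{Flatness.} Let $D_i=D(\tilde\theta_i)$ for $i=1,2$. We have $[D_1,\Su(\xi_2)]=\Su(\theta_1\xi_2)$, and symmetrically. Together with the Sugawara relations this gives, modulo operators of order one,
\[
[D_1,D_2]\equiv\Su(\theta_1\xi_2-\theta_2\xi_1+\xi_1\xi_2'-\xi_2\xi_1').
\]
So $[D_1,D_2]$ and $D([\tilde\theta_1,\tilde\theta_2])$ are invariant heat operators over $[\theta_1,\theta_2]$ with the same symbol. They agree on $\cM$ up to a scalar.

Finally, $S\to B$ lifts \'etale locally to such charts. The pull-backs defined in \S\ref{heat} glue, by compatibility with morphisms of charts.
\end{proof}

The next two theorems are proved in Sections \ref{proofconverse} and \ref{proofunique}. In both, $S\to B$ is a morphism from a smooth variety over an algebraically closed field $\Bbbk$ of characteristic $p\geq0$.

\begin{theorem}\label{converse}
Assume \eqref{genus} and that $\Delta=0$ in $\Bbbk$. Let $\theta$ be a vector field on $S$, and suppose that
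\[
\ks(\theta)\,\cup:H^0(C_s,K_{C_s})\longrightarrow H^1(C_s,\cO)
\]
is non-zero at some closed point $s$, with $C_s$ ordinary if $p=2$. Then there is no heat operator on $L$ over $\theta$.
\end{theorem}

The general curve is ordinary \cite{Ko}. So if the family is versal, such $\theta$ and $s$ exist on every non-empty affine open subset of $S$.

\begin{theorem}\label{unique}
Assume \eqref{genus} and that $\Delta\neq0$ in $\Bbbk$. Then the operator of Theorem \ref{existence} is the only projective heat operator with symbol $\rho$.
\end{theorem}

For $\SL(r)$ and the $k$-th power of the theta line bundle $\cL$, we have $b(X,Y)=(k+r)\tr(XY)$ and $\Delta=\pm r(k+r)^{r^2-1}$. This gives the following.

\begin{corollary}
Let $r\geq2$ and $k\geq1$. Consider a family of curves of genus $g\geq2$ over a smooth variety in characteristic $p>0$.
\begin{enumerate}[(a)]
\item If $p\nmid r(k+r)$, the sheaf of $\SL(r)$ theta functions of level $k$ has a flat projective connection, given by a heat operator with symbol $\rho$. For $g\geq3$ this operator is unique.
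\item If $p\mid r(k+r)$, $g\geq3$ and the family is versal, then $\cL^k$ has no projective heat operator over any non-empty open subset of the base.
\end{enumerate}
\end{corollary}

For $\GL(r)$, with universal bundle $\mathcal E$, take
\[
L=\det R\Gamma(\mathcal E\otimes F)^{-1}\otimes\det R\Gamma(\det\mathcal E\otimes F')^{-1},
\]
where $\rk F=k$, $\rk F'=l$, and both Euler characteristics vanish. We can take for $B$ the smooth stack of triples $(C,F,F')$. Then
\[
b(X,Y)=(k+r)\tr(XY)+(l-1)\tr X\tr Y,\qquad\Delta=\pm(k+r)^{r^2-1}(k+rl).
\]
For $l=1$, the case considered in \cite{MO}, the exact condition is $p\nmid k+r$.

\section{Proof of Theorem \ref{converse}}\label{proofconverse}

All Lie algebras are now taken over $\Bbbk$. We assume \eqref{genus}, and suppose that $D$ is a heat operator over $\theta$. We have to show that $b$ is non-degenerate. Passing to an \'etale neighbourhood of $s$, we may assume that $S$ is affine and connected, and that there is a section $x$ through any prescribed point of $C_s$. The signs written $\pm$ depend only on conventions and play no role.

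\subsection{Lifting the operator to charts}
Cover $J^\circ$ by charts $U_i$ as in Lemma \ref{charts}. The overlaps $U_{ij}=U_i\times_\cX U_j$ are affine, since $\cX$ has affine diagonal. On these schemes, let $Q$ be the cokernel of the injection $\bg\otimes\cO\to\cT_{\cX/S}$. Let $\mathfrak u$ be the space of distributions of order at most two at $1\in\bar G$ that kill constants. Fix bases $\eta_\mu$ of $\bg$ and $u_l$ of $\mathfrak u$ consisting of weight vectors.

\begin{lemma}\label{lift}
The operator $D$ lifts to $\bar G$-invariant heat operators $D_i$ on the $U_i$. On $U_{ij}$ we have
\begin{equation}\label{difference}
D_j-D_i=\sum_\mu A^\mu\eta_\mu+\sum_lf_lu_l ,
\end{equation}
with $A^\mu$ vertical of order at most one, $f_l$ functions, and every term $\bar T$-invariant. The sections $A_{ij}=\sum_\mu\sigma_1(A^\mu)\otimes\eta_\mu$ of $Q\otimes\bg$ form a $\bar G$-invariant cocycle.
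\end{lemma}

\begin{proof}
Let $U$ be one of the $U_i$ or $U_{ij}$, and let $U^\circ$ be the open set where $\bg\otimes\cO$ is a subbundle. It is smooth over $\cM$, and its complement has codimension at least $4$. So a vector bundle on $U$ has the same $H^0$, $H^1$ and $H^2$ on $U^\circ$ as on $U$. Consequently $Q$ has the same $H^0$ and $H^1$.

Locally on $U^\circ$ the operator $D$ lifts to a heat operator. The lifts form a torsor under the sheaf $\mathcal K$ of vertical operators of order at most two that kill sections coming from $\cM$. Taking symbols gives an exact sequence
\[
0\longrightarrow\cO\otimes\mathfrak u\longrightarrow\mathcal K\longrightarrow Q\otimes\bg\longrightarrow0 ,
\]
in which $A\eta$ maps to $\sigma_1(A)\otimes\eta$. Hence $H^1(U_i^\circ,\mathcal K)=0$. So there is a lift on $U_i^\circ$, and it extends to $U_i$.

Taking $\bar G$-invariants of equivariant modules on $\bar G\times^{\bar T}W$ is exact, as it amounts to taking $\bar T$-invariants on $W$. The lift can therefore be chosen invariant.

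Now let $A_{ij}$ be the image of $D_j-D_i$ in $Q\otimes\bg$. It extends to $U_{ij}$, where we can choose operators $A^\mu$ representing it. The remainder is a section of $\cO\otimes\mathfrak u$, which extends as well. Projecting each term to weight zero gives \eqref{difference}.
\end{proof}

\subsection{Restriction to the fixed locus}
The schemes $J_i=J^\circ\times_\cX U_i$ form an \'etale cover of $J^\circ$, and $J_i$ is \'etale over the fixed locus $U_i^{\bar T}$. On $J^\circ$ consider the line bundle
\[
\Lambda=L\otimes\bigotimes_{\alpha<0}\det N_\alpha .
\]
It extends to $J$ as a product of $L$ and inverse determinants of cohomology. By \S\ref{torus} and \eqref{bform}, we have $\cup[\Lambda]=b\otimes1$.

We attach to each $\bar T$-invariant operator $E$ on $L$ over $U=U_i$ an operator $\gamma(E)$ on $\Lambda$ over $J_i$. Grade $\cO(U)$ by a regular dominant cocharacter, so that $e_\alpha$ raises degrees when $\alpha>0$. Let $F$ be a component of $U^{\bar T}$ meeting the image of $J_i$. The weights normal to $F$ are roots, so $F$ is also a component of the fixed locus of the cocharacter. The functions of positive degree cut out a smooth subscheme of $U$. Let $F^+$ be its component containing $F$, with normal bundle $\mathcal N$ of rank $c$.

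Differential operators on $L$ act on the local cohomology $H^c_{F^+}(U,L)$. This module has a filtration whose quotients are the sections over $F^+$ of $L\otimes\det\mathcal N$ tensored with the divided powers of $\mathcal N$. The sections of $\mathcal N$ have negative degrees. The ring $\cO(F^+)$ has degrees $\leq0$, with $\cO(F)$ in degree zero. So the part of highest degree of the local cohomology is $\Gamma(F,L\otimes\det\mathcal N)$. We let $\gamma(E)$ be the action of $E$ on this part, pulled back to $J_i$.

The map $\gamma$ is a ring homomorphism, and it is compatible with passage to $U_{ij}$. On invariant functions it is restriction to $F$, and every function on $F$ arises in this way. Taking commutators with functions, we see that $\gamma$ does not raise the order, and that the symbol of $\gamma(E)$ is the restriction of that of $E$ to covectors of weight zero. Moreover,
\begin{equation}\label{kill}
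\gamma(E'E'')=0\quad\text{if $E'$ and $E''$ have opposite weights and $E''$ has positive degree.}
\end{equation}

The weight zero part of $Q$ along $J^\circ$ is $\cT_{J/S}$. Let $a_{ij}$ be the component in $\cT_{J/S}\otimes\bt$ of the restriction of $A_{ij}$. This is a cocycle on $J^\circ$.

\begin{lemma}\label{error}
There is $w\in\bt^*$, independent of $i$ and $j$, such that $\gamma(D_j)-\gamma(D_i)$ has order at most one and symbol $w(a_{ij})$.
\end{lemma}

\begin{proof}
We apply $\gamma$ to the terms of \eqref{difference}, beginning with $f_lu_l$. If $u_l$ has positive degree, the term vanishes by \eqref{kill}. If $u_l$ has negative degree, then $\gamma(f_lu_l)=\gamma([f_l,u_l])$. The commutator has order at most one, and its symbol is an invariant vector field in $\cO\cdot\bg$, which vanishes along $F$.

We may choose the cocharacter so that only the $u_l$ of weight zero have degree zero. These are combinations of distributions on $\bar T$, which act on $\Lambda$ by scalars, and of products $e_{-\alpha}e_\alpha$ with $\alpha>0$, which act by zero. So every $\gamma(f_lu_l)$ has order zero.

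If $\eta_\mu\in\bt$, then $\gamma(A^\mu\eta_\mu)=w_0(\eta_\mu)\gamma(A^\mu)$, where $w_0$ is the weight of $\Lambda$. These terms contribute $w_0(a_{ij})$ to the symbol.

Finally let $\eta_\mu=e_\alpha$. For $\alpha>0$ the term vanishes, and for $\alpha<0$ it equals $\gamma([A^\mu,e_\alpha])$. The $e_\alpha$-component of the equation $e_\alpha\cdot A_{ij}=0$ is
\[
[e_\alpha,\sigma_1(A^\mu)]=\sum_{\eta_\lambda\in\bt}\alpha(\eta_\lambda)\,\sigma_1(A^\lambda)\quad\text{in }Q .
\]
So this term contributes $-\alpha(a_{ij})$.
\end{proof}

Thus the heat operators $\gamma(D_i)$ have a common symbol $\rho_0$. It extends from $J^\circ$ to $J$, and is therefore translation invariant. Let $\Pi$ be a translation invariant vertical operator with symbol $\rho_0$. After refining the cover and trivialising $\Lambda$, we can write $\gamma(D_i)=\theta_i+\Pi+(\text{a function})$, where $\theta_i$ lifts $\theta$. If $g_{ij}$ are the transition functions of $\Lambda$, Lemma \ref{error} says that
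\[
\theta_j-\theta_i\pm\rho_0(d\log g_{ij},\cdot)=w(a_{ij}).
\]

From now on we restrict to the fibre over $s$, and drop $s$ from the notation. By \eqref{genus}, vector bundles on $J$ have the same $H^0$ and $H^1$ on $J^\circ$, and likewise for $J\times C$. Let $a\in H^1(J,\cT_J)\otimes\bt$ be the class of $a_{ij}$.

The cocycle $\theta_j-\theta_i$ is the Kodaira--Spencer class of $J$, which acts on one-forms by cup product with $\ks(\theta)$. Contracting with $\phi=\chi\otimes\omega\in\ft^*\otimes H^0(K_C)$, we obtain
\begin{equation}\label{key}
\chi\otimes(\ks(\theta)\cup\omega)\pm(b\otimes1)\big(\rho_0(\phi,\cdot)\big)=\pm w(a(\phi))\qquad\text{in }\ft^*\otimes H^1(\cO_C).
\end{equation}
Our next task is to show that $a=0$.

\subsection{Hecke modifications}\label{hecke}
For $y\in C$, let $\epsilon_y\in H^1(\cO_C)=H^0(K_C)^*$ be evaluation at $y$, defined up to a scalar.

\begin{lemma}\label{line}
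For each root $\beta$ and each $y\in C$ there is a line $\ell_{\beta,y}\subset H^1(\cO_J)$ which contains the image of restriction to $J\times\{y\}$,
\[
H^1\big(J\times C,\ P_\beta\otimes(P_\beta|_y)^{-1}\otimes F\big)\longrightarrow H^1(\cO_J),
\]
for every line bundle $F$ on $C$. If $\beta\neq0$ in $\ft^*$, it is spanned by $\beta\otimes\epsilon_y$. If $\beta\neq0$ in $\ft^*$ or $C$ is ordinary, then $\ell_{\beta,y}\neq\ell_{\beta,y'}$ whenever $\epsilon_y$ and $\epsilon_{y'}$ are independent.
\end{lemma}

\begin{proof}
Consider the line bundles $P_\beta|_z\otimes(P_\beta|_y)^{-1}$ on $J$, for $z\in C$. Their cohomology is computed over $\cO_{C,y}$ by a minimal complex of free modules $K^0\to K^1\to\cdots$, with $K^i\otimes\Bbbk=H^i(\cO_J)$. For general $z$ the bundle is a non-trivial element of $\Pic^0J$, so the complex is generically exact. As $K^0$ has rank one, the cocycles in $K^1$ form a direct summand of rank one, namely the saturation of the image of $K^0$. Let $\ell_{\beta,y}$ be its reduction. It is spanned by the first non-zero obstruction to extending the section $1$ from $z=y$.

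Let $t$ be a coordinate at $y$. The family has transition functions $1+tc_{ij}+\cdots$, with $[c_{ij}]=\pm\beta\otimes\epsilon_y$. This settles the case $\beta\neq0$.

Otherwise $p=2$ and $\beta=2\beta'$ with $\beta'$ primitive. The transition functions are then $1+t^2c_{ij}^2+\cdots$, with $[c_{ij}]=\beta'\otimes\epsilon_y$. If $C$ is ordinary, Frobenius is bijective on $H^1(\cO_J)$, and $\ell_{\beta,y}$ is spanned by the Frobenius image of $\beta'\otimes\epsilon_y$.
\end{proof}

Let $H$ be a vector bundle on $J^\circ$, and let $\delta:H\to N_\beta$ be a homomorphism. Let $\Sigma$ be the first order neighbourhood of the zero section in $H$, with $\bar T$ acting through $\beta$. Then $\delta$ defines an equivariant map $f:\Sigma\to\cX$. We need two instances.
\begin{enumerate}[(I)]
\item $H=P_\beta(y)|_y$ for a general point $y\in C$, and $\delta=\delta_y$ is the connecting map of
\begin{equation}\label{heckeseq}
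0\longrightarrow P_\beta(-x)\longrightarrow P_\beta(y-x)\longrightarrow P_\beta(y)|_y\longrightarrow0 .
\end{equation}
The family $f$ is obtained by regluing at $y$ with $u_\beta(\varepsilon/t)$, where $\varepsilon^2=0$.
\item $H=N_\beta$, and $\delta$ is the identity.
\end{enumerate}

\begin{lemma}\label{test}
Let $v_i$ be $\bar T$-invariant sections of $f^*\cT_\cX$ over $\Sigma\times_\cX U_i$. Suppose that the $v_j-v_i$ are the vector fields defined by a $\bar T$-invariant cocycle with values in $\cO_\Sigma\otimes\bg$. Let $v\in H^0(\cT_J)$ and $c\in H^1(\cO_J)\otimes\bt$ be given by restricting the $v_i$ and this cocycle to $J^\circ$.
\begin{enumerate}[(a)]
\item In case \textup{(I)}, $\beta(c)\in\ell_{\beta,y}$.
\item In case \textup{(II)}, if $c=0$ then $\beta\otimes\beta(v)\in\ell_{-\beta,x}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The invariant part of $\cO_\Sigma\otimes\bg$ is $(\cO\otimes\bt)\oplus(H^*\otimes e_\beta)$. So the class of the cocycle has components $c$ and $c'\in H^1(J^\circ,H^*)$.

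The invariant part of $f^*\cT_\cX$ is an extension of $\cT_J$ by $H^*\otimes N_\beta$. Applying $df$ to linear vector fields on $H$ shows that it is the push-out along $\delta$ of the Atiyah sequence of $H$. The $v_i$ are local lifts of $v$ to this extension. Computing the class of $v_j-v_i$ in both ways gives
\begin{equation}\label{atiyah}
\delta\circ\big(v\cup\mathrm{at}(H)\big)=\pm\beta(c)\,\delta\pm c'\otimes e_\beta\qquad\text{in }H^1(J^\circ,H^*\otimes N_\beta),
\end{equation}
where $\mathrm{at}(H)$ is the Atiyah class.

In case (I), $H$ is a non-trivial element of $\Pic^0J$. Hence $\mathrm{at}(H)=0$ and $c'=0$, so that $\beta(c)\delta=0$. We have
\[
H^1(J^\circ,H^*\otimes N_\beta)=H^2(J^\circ\times C,H^*\otimes P_\beta(-x)).
\]
So \eqref{heckeseq} shows that $\beta(c)$ is the restriction of a class in $H^1(J^\circ\times C,H^*\otimes P_\beta(y-x))$. Lemma \ref{line} now gives (a).

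In case (II), take the trace of \eqref{atiyah}. On the left we get $v\cup[\det N_\beta]=\beta\otimes\beta(v)$. On the right we get $\pm\langle c',e_\beta\rangle$. By Serre duality $N_\beta^*=H^0(C,P_{-\beta}\otimes K_C(x))$, and pairing with $e_\beta$ is restriction to $x$. So Lemma \ref{line} gives (b).
\end{proof}

We apply this to the symbols of the $D_i$. The bundle $f^*\Omega^1_\cX$ consists of sections of $\ad^*P\otimes K_C(x)$, and the pairing with a change of frame is the residue at $x$. Regard $\phi=\chi\otimes\omega$ as a section of $\ad^*P\otimes K_C$ over $J^\circ\times C$. Suppose that it extends to a $\bar T$-invariant section $\psi$ over $\Sigma\times C$.

As a covector, $\psi$ kills the $e_\alpha$, since it has no pole at $x$. It also kills $\bt$, because an invariant function on $\Sigma$ is determined by its restriction to $J^\circ$, where the vector fields from $\bt$ vanish. Put $v_i=\sigma_2(D_i)(\psi,\cdot)$. By \eqref{difference}, $v_j-v_i$ is the vector field defined by $\langle\psi,A_{ij}\rangle$. Thus Lemma \ref{test} applies, with
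\begin{equation}\label{data}
v=\rho_0(\phi,\cdot),\qquad c=a(\phi).
\end{equation}

\begin{proposition}\label{azero}
We have $a=0$.
\end{proposition}

\begin{proof}
If $\omega(y)=0$, then $\phi$ stays regular after regluing by $u_\beta(\varepsilon/t)$. So $\psi$ exists in case (I), and $\beta(a(\chi\otimes\omega))\in\ell_{\beta,y}$.

Since $g\geq3$, there are three general points $y_1,y_2,y_3$ with independent $\epsilon_{y_i}$. By Lemma \ref{line}, the three lines $\ell_{\beta,y_i}$ are distinct. Hence $\beta(a(\chi\otimes\omega))=0$ whenever $\omega$ vanishes at two of these points. Such forms span $H^0(K_C)$, and the roots span $\bt^*$.
\end{proof}

\subsection{Non-degeneracy of the shifted level}
Choose $\omega$ such that $\tau=\ks(\theta)\cup\omega$ is non-zero. We may assume that $x$ was chosen with $\tau\notin\Bbbk\epsilon_x$. By \eqref{key} and Proposition \ref{azero},
\[
\chi\otimes\tau=\pm(b\otimes1)\big(\rho_0(\chi\otimes\omega,\cdot)\big)\qquad\text{for all }\chi\in\ft^* .
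\]
So $b:\ft\to\ft^*$ is an isomorphism, and $\rho_0(\chi\otimes\omega,\cdot)=\pm b^{-1}(\chi)\otimes\tau$.

Suppose that $b_\beta=0$ for some root $\beta$. Then $\beta^\vee=0$ in $\ft$, by \eqref{bform}. As $\beta(\beta^\vee)=2$ over $\ZZ$, the root and the coroot cannot both be divisible by $p$. So $\beta\neq0$ in $\ft^*$, and we can choose $\chi$ with $\beta(b^{-1}\chi)\neq0$.

Since $[e_\beta,e_{-\beta}]=0$, the coadjoint action of $e_\beta$ kills $\chi$. In case (II), the transition functions of the family differ from those of $P$ by first order elements of the root group $u_\beta$. These fix $\chi$, so $\phi$ extends to $\Sigma\times C$. Lemma \ref{test}(b), with \eqref{data}, now gives $\beta\otimes\tau\in\Bbbk\,\beta\otimes\epsilon_x$. This contradicts the choice of $x$.

Hence all $b_\beta$ are non-zero, and $\Delta\neq0$ in $\Bbbk$ by \eqref{bform}. This proves Theorem \ref{converse}.\qed

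\section{Proof of Theorem \ref{unique}}\label{proofunique}

Two heat operators over $\theta$ with the same symbol differ by a vertical operator of order at most one. As $S$ is reduced, it suffices to show, for a single curve, that every first order operator $E$ on $L$ over $\cM$ is a scalar. We may assume that $\Bbbk$ is uncountable. Every root is non-zero in $\ft^*$, for otherwise its coroot would vanish too, by \eqref{bform}.

\subsection{The restriction to the fixed locus}
The proof of Lemma \ref{lift}, with $\mathcal K=\cO\otimes\bg$, gives invariant first order lifts $E_i$ of $E$. Their differences $A_{ij}=E_j-E_i$ form an invariant cocycle in $\cO\otimes\bg$. Let $v_i$ be the symbol of $E_i$. Restricting $v_i$ and $A_{ij}$ to $J^\circ$ gives $v_0\in H^0(\cT_J)$ and $a\in H^1(\cO_J)\otimes\bt$.

By Lemma \ref{test}(a), $\beta(a)\in\ell_{\beta,y}$ for all general $y$. So $a=0$. The computation of Lemma \ref{error}, with functions in place of the $A^\mu$, gives $\gamma(E_j)-\gamma(E_i)=w(a_{ij})$. Hence $v_0\cup[\Lambda]=\pm w(a)=0$, and $v_0=0$ because $b$ is non-degenerate.

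\subsection{Expansion along Hecke modifications}
Fix $P\in J^\circ$. Choose very general points $y_l\in C$, labelled by roots $\beta_l$, so that each root occurs $g+1$ times. Let $\Sigma$ now be the formal neighbourhood of the zero section in $\bigoplus_lH_l$, where $H_l=P_{\beta_l}(y_l)|_{y_l}$, with fibre coordinates $s_l$. Regluing at each $y_l$ by $u_{\beta_l}(s_l/t)$ gives an equivariant map $f:\Sigma\to\cX$.

\begin{lemma}\label{euler}
All $\bar T$-invariant functions on $\Sigma$ are constant. The pull-back of the symbol of $E$ to $f^*Q$ is the image of a vector field $\sum_lc_ls_l\partial/\partial s_l$, with $c_l\in\Bbbk$.
\end{lemma}

\begin{proof}
On each finite order neighbourhood of the zero section, $(v_i,A_{ij})$ defines a class in $\mathbb H^0$ of the invariant part of the complex $\bg\otimes\cO\to f^*\cT_\cX$, placed in degrees $-1$ and $0$. We filter this complex by the order of vanishing along $J^\circ$. In order zero the class is $(a,v_0)=0$.

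Consider a monomial $s^m\neq1$. Put $\mu=\sum m_l\beta_l$ and $H^{-m}=\bigotimes H_l^{-m_l}$. The contribution of $s^m$ to $\mathbb H^0$ of the associated graded complex is
\[
\begin{cases}
H^1(J,H^{-m})\otimes\bt\ \oplus\ H^0(J,H^{-m}\otimes\cT_J)&\text{if }\mu=0,\\
H^1(J\times C,\,P_\mu\otimes H^{-m})&\text{if $\mu$ is a root,}
\end{cases}
\]
and it is zero otherwise. A non-trivial element of $\Pic^0J$ has no cohomology. So the contribution vanishes unless
\[
\sum_lm_l\beta_l\otimes[y_l-x]=\mu\otimes[z-x]\quad\text{in }\Pic^0J\text{, for some }z\in C .
\]
If two of the $m_l$ are non-zero, the left side sweeps out a variety of dimension at least two as the $y_l$ vary. The equation then fails for very general points. If only one $m_l$ is non-zero, then $m_l=1$ because $\mu$ must be a root, and $z=y_l$.

In this last case the contribution is one-dimensional, since the map $K^0\to K^1$ in the proof of Lemma \ref{line} vanishes to order exactly one. It is spanned by $\delta_{y_l}$, which is the leading term of $df(s_l\partial/\partial s_l)$. This proves the second assertion. The first follows because we have just seen that $H^{-m}$ is non-trivial when $m\neq0$ and $\mu=0$.
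\end{proof}

\subsection{Additivity of the coefficients}
Let $W$ be the slice at $P$ from Lemma \ref{charts}. The symbol of $E$ is represented by a $\bar T$-invariant vector field $v_W$ on $W$, which vanishes on the fixed locus. Using the big cell of $\bar G$, we obtain from $f$ an equivariant map $f':\widehat\Sigma_P\to\widehat W_P$ of completions at $P$, classifying the same bundles. By Lemma \ref{euler},
\begin{equation}\label{descends}
f'^*v_W=df'\Big(\sum_lc_ls_l\frac{\partial}{\partial s_l}\Big)+\eta,\qquad\eta\in\widehat\cO_{\Sigma,P}\otimes\bt .
\end{equation}
Subtracting an element of $\bt$ from $v_W$, we may assume that $\eta(P)=0$.

The linear part of $v_W$ then has eigenvalue $c_l$ on $\delta_{y_l}$. For each root $\beta$, these are $g+1$ vectors in general position in $H^1(P_\beta)$, a non-zero space of dimension at most $g$. So $f'$ is formally smooth, and $c_l=c(\beta_l)$ for a function $c$ on the set of roots.

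Let $\alpha$ and $\beta$ be distinct roots such that $\alpha-\beta$ is not a root. Let $y$ be one of the points labelled $\alpha$. Choose a rational section $\sigma$ of $P_\beta$, with at most simple poles at the points labelled $\beta$ and no others, such that $\sigma(y)\neq0$. Consider the point of $\widehat\Sigma_P$ over $\Bbbk[[q,\varepsilon]]/(\varepsilon^2)$ with the following coordinates: $q$ times the polar parts of $\sigma$ at the points labelled $\beta$, $\varepsilon$ at $y$, and zero elsewhere.

The rational automorphism $u_\beta(\pm q\sigma)$ of $P$ undoes the regluing at the points labelled $\beta$. It turns the regluing at $y$ into
\[
1+\varepsilon t^{-1}\Ad(u_\beta(\pm q\sigma))\,e_\alpha .
\]
So the family is trivial for $\varepsilon=0$, and the image of our point in $\widehat W_P$ has the form $\varepsilon\sum_jq^jn_j$, where $n_j$ is a tangent vector of weight $\alpha+j\beta$. If $\alpha+j\beta$ is a root, the coefficient of $q^j$ in $\Ad(u_\beta(q))e_\alpha$ is $\pm e_{\alpha+j\beta}$, because $\alpha$ begins its $\beta$-string. Hence $n_j\neq0$ in this case.

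Along our point, the vector field $\sum c_ls_l\partial/\partial s_l$ is the image of $c(\beta)q\partial_q+c(\alpha)\varepsilon\partial_\varepsilon$. Comparing the coefficients of $\varepsilon q^jn_j$ in \eqref{descends} gives
\[
c(\alpha+j\beta)=c(\alpha)+jc(\beta).
\]
Taking $\alpha=-\beta$ and $j=2$ shows that $c$ is odd. The other cases show that $c$ is additive along all root strings. So $c$ is given by an element of $\bt$.

By \eqref{descends}, $f'^*v_W$ is now tangent to the $\bar T$-orbits. Since $f'$ is formally smooth and $\cM$ is irreducible, the symbol of $E$ vanishes. Thus $E$ is a function. It is constant by the first assertion of Lemma \ref{euler}, and Theorem \ref{unique} is proved.\qed

\appendix
\section{Lattices at the excluded primes}\label{lattices}

One might hope to reduce Hitchin's connection modulo an excluded prime without a heat operator, by changing the integral model of the bundle of theta functions. For $\SL(r)$ at level at least two this is impossible. Let $\mathcal V$ be that bundle on the moduli stack $\mathfrak M_g\otimes\QQ$. The projective connection induces a connection $\nabla$ on $\mathcal End(\mathcal V)$. Let $\cO_p$ be the local ring at the generic point of $\mathfrak M_g\otimes\mathbb F_p$ in $\mathfrak M_g$.

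\begin{appprop}
Let $g\geq3$, $k\geq2$ and $p\mid r(k+r)$. No $\cO_p$-lattice in the generic fibre of $\mathcal End(\mathcal V)$ is stable under $\nabla_\theta$ for all derivations $\theta$ of $\cO_p$.
\end{appprop}

\begin{proof}
By \cite{La} and the factorisation theorem of \cite{TUY}, $\nabla$ has regular singularities along the divisor of irreducible nodal curves. Modulo $\ZZ$, its exponents there are the differences of the conformal weights $h_\lambda$, for $\lambda$ of level at most $k$. For the trivial, standard and adjoint representations these weights are
\[
0,\qquad\frac{r^2-1}{2r(k+r)},\qquad\frac r{k+r}.
\]
The second is not $p$-integral if $p\mid r$. The third is not $p$-integral if $p\nmid r$ and $p\mid k+r$.

Let $U$ be a small affine \'etale chart of $\overline{\mathfrak M}_g\otimes\ZZ_{(p)}$ at an irreducible one-nodal curve of characteristic $p$. Choose \'etale coordinates on $U$, one of which, $q$, defines the boundary. Suppose that a stable lattice exists. Its intersection with Deligne's logarithmic extension on $U_\QQ$ is a finite $\cO(U)$-module which generates that extension and is stable under $\nabla_{q\partial_q}$. So the exponents are integral over $\cO(U)/(q)$. As $p$ is not a unit in this ring, they are $p$-integral, a contradiction.
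\end{proof}

\end{document}
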